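\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\mad}{mad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\begin{document}

\title{The exact sparseness threshold for list coloring squares\\ with $\Delta+C$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how sparse a graph of large maximum degree $\Delta$ must be for its square to be list $(\Delta+C)$-colorable.

For $C=1$, Bonamy, L\'ev\^eque and Pinlou showed that maximum average degree less than $3-\epsilon$ and $\Delta\geq 3/\epsilon^2$ suffice. They asked whether the threshold for general $C$ is $\frac{4C+2}{C+1}$, the value given by a construction of Charpentier. Yancey later reached $4-\frac{4}{C+1}$ for $C\geq3$.

We answer their question positively for every $C$. If the maximum average degree is at most $\frac{4C+2}{C+1}-\epsilon$, it suffices that $\Delta\geq A\max\{1/\epsilon,C^{15}\}$, where $A$ is an absolute constant. The term $1/\epsilon$ is optimal up to the value of $A$, and is new even for $C=1$. We obtain the same threshold for correspondence coloring, for online list coloring and, with one color fewer, for list injective coloring.
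\end{abstract}

\section{Introduction}

All graphs are finite and simple. The \emph{square} $G^2$ of a graph $G$ is obtained by joining all pairs of vertices at distance at most two. We write $\chi^2(G)$ and $\chi^2_\ell(G)$ for its chromatic number and its list chromatic number. Closed neighborhoods of $G$ are cliques of $G^2$, so both numbers are at least $\Delta(G)+1$, where $\Delta(G)$ is the maximum degree.

Work on squares of planar graphs goes back to Wegner~\cite{w77}. Wang and Lih~\cite{wl03} conjectured that $\Delta(G)+1$ colors suffice for planar graphs of girth at least $5$ and large maximum degree. This holds from girth $7$ on and fails for girth $6$~\cite{bgint04,dkns08}, while one more color is enough for girth $5$~\cite{bcp19}. We refer to~\cite{c23} for a survey.

A measure of sparseness that does not need planarity is the \emph{maximum average degree} $\mad(G)$, the largest value of $2|E(H)|/|V(H)|$ over nonempty subgraphs $H$ of $G$. For an integer $C\geq1$, let $M(C)$ be the supremum of the reals $m$ such that $\chi^2_\ell(G)\leq\Delta(G)+C$ whenever $\mad(G)\leq m$ and $\Delta(G)$ is large enough in terms of $m$ and $C$. Bonamy, L\'ev\^eque and Pinlou proved that $M(C)$ tends to $4$~\cite{blp13}, and then that $M(1)=3$~\cite{blp14}. More precisely, they showed that for $\epsilon\leq\frac1{20}$, the conditions $\mad(G)<3-\epsilon$ and $\Delta(G)\geq 3/\epsilon^2$ imply $\chi^2_\ell(G)=\Delta(G)+1$.

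The upper bound on $M(C)$ is due to Charpentier (see~\cite{blp14}). Let $k\geq(C+1)^2$, and start from a star with center $x$ and leaves $u,w_1,\ldots,w_C$. For $1\leq i\leq k-1$, add a vertex $v_i$ adjacent to $u$, and join it to each $w_j$ by a new path of length two. The resulting graph $G_{k,C}$ has maximum degree $k$. The vertices $u$, $x$, $v_i$, $w_j$ form a clique of size $k+C+1$ in its square. Moreover $\mad(G_{k,C})\leq\frac{4C+2}{C+1}-\frac1k$, as we check in Lemma~\ref{lem:example}. Hence $M(C)\leq\frac{4C+2}{C+1}$.

\begin{question}[Bonamy, L\'ev\^eque and Pinlou~\cite{blp14}]\label{q:blp}
Does $M(C)$ equal $\frac{4C+2}{C+1}=4-\frac2{C+1}$ for all $C\geq1$?
\end{question}

The best earlier result we know of is due to Yancey~\cite{y16}. He proved that $M(C)\geq4-\frac4{C+1}$ for $C\geq3$, again with a degree bound quadratic in $1/\epsilon$. We settle Question~\ref{q:blp}, with a linear degree bound.

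\begin{theorem}\label{thm:main}
Let $C\geq1$ be an integer and let $\epsilon>0$. Every graph $G$ with
\[
\mad(G)\leq\frac{4C+2}{C+1}-\epsilon
\qquad\text{and}\qquad
\Delta(G)\geq\max\Bigl\{\frac{10^9}{\epsilon},\ \bigl(10^6(C+1)\bigr)^{15}\Bigr\}
\]
satisfies $\chi^2_\ell(G)\leq\Delta(G)+C$. In particular, $M(C)=\frac{4C+2}{C+1}$.
\end{theorem}

For $\epsilon\leq(C+1)^{-2}$, the graph $G_{k,C}$ with $k=\lfloor1/\epsilon\rfloor$ shows that the degree bound must exceed $1/\epsilon$. So for each $C$ and all small enough $\epsilon$, Theorem~\ref{thm:main} is optimal up to a factor that depends on neither $C$ nor $\epsilon$. We make no attempt to optimize the constants.

The threshold does not move for the harder variants of list coloring. Bernshteyn and Lee~\cite{bl23} introduced \emph{weak degeneracy}, defined in Section~\ref{sect:weak}. They proved that a weakly $d$-degenerate graph has list chromatic number, correspondence (DP) chromatic number and online list chromatic number at most $d+1$.

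\begin{theorem}\label{thm:weak}
Let $C\geq1$ be an integer and let $\epsilon>0$. If $\mad(G)\leq\frac{4C+2}{C+1}-\epsilon$ and $\Delta(G)\geq10^{22}(C+1)^4/\epsilon$, then $G^2$ is weakly $(\Delta(G)+C-1)$-degenerate.
\end{theorem}

Unlike the proofs in~\cite{blp14,y16}, ours do not use discharging. We order the vertices so that greedy coloring can only fail inside certain large cliques of $G^2$, and we prepare in advance for the completion of these cliques. The value $\frac{4C+2}{C+1}$ comes from one edge count (Lemma~\ref{lem:key}), in the spirit of the potential method of Kostochka and Yancey~\cite{ky14}. Coloring disjoint cliques linked by a sparse graph is reminiscent of the strong chromatic number~\cite{a92}. To prepare the cliques we use an exponential weight function, an idea that goes back to Erd\H{o}s and Selfridge~\cite{es73}. Theorem~\ref{thm:main} is proved in Section~\ref{sect:main} and Theorem~\ref{thm:weak} in Section~\ref{sect:weak}. Section~\ref{sect:inj} deals with injective colorings.

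\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

Let $G=(V,E(G))$ be as in the theorem, and set
\[
k=\Delta(G),\qquad c=C+1,\qquad \rho=2-\frac1c,\qquad D=10^4c,\qquad s=\Bigl\lceil\frac k{32}\Bigr\rceil .
\]
Writing $e(S)$ for the number of edges of $G[S]$, we have
\begin{equation}\label{eq:sparse}
e(S)\leq\Bigl(\rho-\frac\epsilon2\Bigr)|S|\qquad\text{for all }S\subseteq V.
\end{equation}
Subsections~\ref{sect:def} to~\ref{sect:glob} use only~\eqref{eq:sparse} and $k\geq100D$. In Subsection~\ref{sect:res} we set aside a few vertices at random, and in Subsection~\ref{sect:rules} we color the graph.

\subsection{Terminology and notations}\label{sect:def}

Neighborhoods $N(u)$ and closed neighborhoods $N[u]$ are taken in $G$. For $W\subseteq V$ and $x\in V$, let $d_W(x)=|N(x)\cap W|$. The \emph{conflicts} of a vertex are its neighbors in $G^2$.

For an edge $uv$, let $F_u(v)$ be the set of vertices that can be reached from $v$ by a path of length $1$ or $2$ whose first edge is not $vu$. Every conflict of $v$ lies in $N[u]\cup F_u(v)$.

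\subsection{Forbidden configurations}\label{sect:conf}

The next two lemmas say that few vertices can be strongly attached to a given set.

\begin{lemma}\label{lem:count}
For every $W\subseteq V$, the following hold.
\begin{enumerate}
\item[(a)] At most $2c|W|$ vertices $x$ have $d_W(x)\geq2$, and the sum of $d_W(x)$ over these vertices is at most $8c|W|$.
\item[(b)] The sum of $d_W(x)$ over the vertices $x$ with $d_W(x)\geq8$ is at most $8|W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W'$ be the set of vertices outside $W$ with at least two neighbors in $W$. Then $2|W'|\leq e(W\cup W')\leq\rho(|W|+|W'|)$, so $|W'|\leq(2c-1)|W|$ and $|W\cup W'|\leq2c|W|$. The sum is at most $2e(W\cup W')\leq 4|W\cup W'|\leq8c|W|$.

(b) Let $W'$ now be the set of all $x$ with $d_W(x)\geq8$, and let $\sigma$ be the sum. Then $\sigma\leq2e(W\cup W')\leq4|W|+4|W'|\leq4|W|+\sigma/2$.
\end{proof}

\begin{lemma}\label{lem:key}
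Let $W,Y\subseteq V$. Assume that each $v\in Y$ has a neighbor $u(v)\in W$ such that $|F_{u(v)}(v)\cap W|\geq C$. Then $|Y|\leq\frac4\epsilon|W|$. If moreover $u(v)$ is the same vertex for all $v\in Y$, then $|Y|\leq\bigl(2c+\frac8{\epsilon c}\bigr)|W|$.
\end{lemma}

\begin{proof}
Start with $R=W$, and apply the following steps until $Y\subseteq R$.
\begin{enumerate}
\item If some vertex outside $R$ has at least two neighbors in $R$, add it to $R$.
\item Otherwise, pick $v\in Y\setminus R$ and distinct $w_1,\ldots,w_C\in F_{u(v)}(v)\cap W$. The only neighbor of $v$ in $R$ is $u(v)$. So each $w_i$ is reached by a path $vx_iw_i$ with $x_i\notin R$. The $x_i$ are distinct, since each has only one neighbor in $R$. Add $v,x_1,\ldots,x_C$ to $R$.
\end{enumerate}
A step of the first type adds one vertex and at least $2=\rho+\frac1c$ edges. A step of the second type adds $c$ vertices and at least $2C+1=\rho c$ edges. If there are $n_1$ and $n_2$ steps of the two types, the final set satisfies $e(R)\geq\rho(|R|-|W|)+n_1/c$. By~\eqref{eq:sparse},
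\[
\frac{n_1}c+\frac\epsilon2|R|\leq\rho|W|.
\]
Hence $|Y|\leq|R|\leq\frac4\epsilon|W|$. We also get $n_1\leq(2c-1)|W|$ and $n_2\leq|R|/c\leq\frac4{\epsilon c}|W|$.

Assume now that $u(v)=u$ for all $v\in Y$. A step of the second type adds at most two neighbors of $u$, because $x_i$ is adjacent to $u$ only if $w_i=u$. Since $Y\subseteq N(u)$, we have $|Y|\leq|W|+n_1+2n_2$, which gives the second bound.
\end{proof}

\subsection{Global structure}\label{sect:glob}

We take the vertex set apart by repeated use of the next lemma. The set $Z$ is only needed in Section~\ref{sect:weak}.

\begin{lemma}\label{lem:peel}
Let $Z\subseteq X\subseteq V$ with $X\neq\emptyset$ and $|Z|\leq|X|/4$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Some vertex of $X\setminus Z$ has at most $63k/64$ conflicts in $X$.
\item[(ii)] There are a vertex $u\in V$ with $d_X(u)>k-s$ and a set $Q\subseteq N(u)\cap(X\setminus Z)$ of size $s$ such that $|F_u(v)\cap X|<D$ for all $v\in Q$.
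\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|X|$ and $B=\{x\in V: d_X(x)\geq128c\}$. By Lemma~\ref{lem:count}(b), $|B|\leq\frac n{16c}$. By Lemma~\ref{lem:count}(a), at most $n/8$ vertices have two or more neighbors in $B$.

For $v\in X$, let $g(v)$ be the number of paths of length $1$ or $2$ from $v$ to a vertex of $X$ that have no internal vertex in $B$. We apply Lemma~\ref{lem:count} separately to the vertices $x$ with $2\leq d_X(x)\leq7$ and to those with $8\leq d_X(x)<128c$, and obtain
\[
\sum_{v\in X}g(v)=2e(X)+\sum_{x\notin B}d_X(x)(d_X(x)-1)\leq4n+6\cdot8cn+128c\cdot8n\leq\frac{Dn}8 .
\]
So at most $n/8$ vertices of $X$ have $g(v)\geq D$. Let $X'$ be the set of vertices $v\in X\setminus Z$ with $g(v)<D$ and at most one neighbor in $B$. Then $|X'|\geq n/2$.

Assume that (i) fails, and let $v\in X'$. As $v$ has more than $63k/64>D$ conflicts in $X$, it has a neighbor $u\in B$. This neighbor is unique, so $|F_u(v)\cap X|\leq g(v)<D$. It follows that $d_X(u)>63k/64-D\geq31k/32\geq k-s$. By Lemma~\ref{lem:count}(b), at most $16n/k$ vertices $u$ have $d_X(u)\geq k/2$. Hence the same vertex $u$ occurs for at least $k/32$ vertices of $X'$, and (ii) holds.
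\end{proof}

A \emph{decomposition} is a sequence $V=X_0\supset X_1\supset\cdots\supset X_N=\emptyset$ in which each $X_i$ is obtained from $X=X_{i-1}$ by removing either a vertex as in (i), called a \emph{single}, or a set $Q$ as in (ii), called a \emph{block} with \emph{center} $u$. For a vertex $v$ of a block $Q=X_{i-1}\setminus X_i$ with center $u$, let
\[
F(v)=F_u(v)\cap X_i .
\]
For a set $A$ of block vertices, let $F(A)=\bigcup_{v\in A}F(v)$.

\begin{lemma}\label{lem:dec}
Every decomposition has the following properties.
\begin{enumerate}
\item[(a)] If $v$ lies in a block $X_{i-1}\setminus X_i$ with center $u$, then $|F(v)|<D$, and all conflicts of $v$ in $X_{i-1}$ lie in $N[u]\cup F(v)$.
\item[(b)] Distinct blocks have distinct centers.
\item[(c)] Each vertex $y$ lies in $F(v)$ for at most $k(D+1)$ block vertices $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the block is contained in $N(u)$. For (b), note that at most $k-s$ neighbors of $u$ remain once a block with center $u$ is removed.

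For (c), at most $k$ of the vertices $v$ are adjacent to $y$. Any other one is adjacent to some $x\in N(y)$ that is not the center of its block. Fix $x$, and consider the block vertices adjacent to $x$ whose center is not $x$. Choose such a vertex $v$ in a block $X_{i-1}\setminus X_i$ with $i$ minimum, and let $u$ be the center of this block. All the others lie in $F_u(v)\cap X_{i-1}$. So there are at most $D$ such vertices for each of the at most $k$ choices of $x$.
\end{proof}

\subsection{Reserved vertices}\label{sect:res}

Fix a decomposition, which exists by Lemma~\ref{lem:peel} with $Z=\emptyset$. Let $z=k^{1/15}$, so that $z\geq10^6c=100D$.

We use two standard tools~\cite{mu05}. A binomial variable $\beta$ with mean $\mu$ satisfies $\Pr(\beta\leq\mu/2)\leq e^{-\mu/8}$, and $\Pr(\beta\geq r)\leq2^{-r}$ for $r\geq6\mu$. The Lov\'asz Local Lemma states that finitely many events can all be avoided if each has probability at most $p$ and is mutually independent of all but at most $d$ others, where $d\geq1$ and $4pd\leq1$.

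\begin{lemma}\label{lem:res}
There are sets $P\subseteq T$ of block vertices such that the following hold for every block $Q$ and every vertex $y$, where $P_Q=P\cap Q$ and $T_Q=T\cap Q$.
\begin{enumerate}
\item[(a)] $|P_Q|\leq z^2$ and $|T_Q|\geq2z^{10}$.
\item[(b)] For every set $H$ of at most $38D$ vertices, more than $D$ vertices $v\in P_Q$ have $|F(v)\cap H|<C$.
\item[(c)] $|F(P_Q)\cap T|\leq D$.
\item[(d)] The vertex $y$ lies in $F(v)$ for at most $z^3$ vertices $v\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each block vertex $v$ an independent uniform label $\xi_v\in[0,1]$. Let $P=\{v:\xi_v\leq z^{-13}\}$ and $T=\{v:\xi_v\leq z^{-4}\}$. Fix a block $Q$ with center $u$, and recall that $z^{15}/32\leq s\leq z^{15}/16$.

The mean of $|P_Q|$ is at most $z^2/16$, and the mean of $|T_Q|$ is at least $z^{11}/32\geq4z^{10}$. So (a) fails with probability at most $2^{-z^2}+e^{-z^{11}/256}$.

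For (b), it is enough to consider sets $H\subseteq F(Q)$. There are at most $(k^2)^{38D}\leq k^z$ of them. Fix one, and apply the second bound of Lemma~\ref{lem:key} to $W=H\cup\{u\}$. The number of vertices $v\in Q$ with $|F(v)\cap H|\geq C$ is at most
\[
\Bigl(2c+\frac8{\epsilon c}\Bigr)\cdot40D=8\cdot10^5c^2+\frac{32\cdot10^5}\epsilon\leq\frac k{128}+\frac k{128}\leq\frac s2 .
\]
Thus the number of $v\in P_Q$ with $|F(v)\cap H|<C$ is binomial with mean at least $z^2/64\geq2D$. It follows that (b) fails with probability at most $k^ze^{-z^2/512}$. This is at most $e^{-z^2/1024}$, since $z\geq2\cdot10^6$.

For (c), expose the labels in $Q$ and assume that $|P_Q|\leq z^2$. Then $F(P_Q)$ is a set of at most $z^3$ vertices outside $Q$. It has more than $D$ vertices in $T$ with probability at most $(z^3\cdot z^{-4})^D=z^{-D}$.

By Lemma~\ref{lem:dec}(c), the number bounded in (d) is binomial with mean at most $(D+1)z^2\leq z^3/6$. So (d) fails for $y$ with probability at most $2^{-z^3}$.

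Consider, for each block $Q$, the event that one of (a), (b), (c) fails, and for each vertex $y$, the event that (d) fails. Each event has probability at most $z^{-100}$. The event for $Q$ is determined by the labels in $Q\cup F(Q)$, and the event for $y$ by at most $k(D+1)$ labels. So each event involves at most $k^2$ labels. Each label is involved in at most $1+k(D+1)+D\leq k^2$ events. The Local Lemma applies with $d=k^4=z^{60}$.
\end{proof}

\subsection{Coloring rules}\label{sect:rules}

Let $L$ assign a list of exactly $k+C$ colors to each vertex. We build a coloring $\varphi$ of $G^2$, treating the sets $X_{i-1}\setminus X_i$ for $i=N,N-1,\ldots,1$. In a block $Q$, the vertices of $T_Q$ come last and are colored by Hall's theorem. We first list the sets of colors that could obstruct this.

Let $\Lambda_Q=\bigcup_{v\in P_Q}L(v)$. Let $\mathcal U_Q$ be the family of all $U\subseteq\Lambda_Q$ such that
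\[
|L(t)\setminus U|\leq D\quad\text{and}\quad|U\setminus L(t)|\leq D\qquad\text{for some }t\in P_Q .
\]
Since $|\Lambda_Q|+1\leq z^{18}$, we have $|\mathcal U_Q|\leq z^{36D+2}$.

A colored vertex $y$ \emph{hits} $U\in\mathcal U_Q$ if there is $v\in P_Q$ with
\[
y\in F(v),\qquad|L(v)\setminus U|\leq D,\qquad\varphi(y)\in L(v)\setminus U .
\]
At any time, let $h_Q(U)$ be the number of colored vertices outside $T$ that hit $U$, and let
\[
\Phi_Q=\sum_{U\in\mathcal U_Q}z^{h_Q(U)} .
\]
The block $Q$ \emph{forbids} a color to an uncolored vertex $y\notin T$ if giving that color to $y$ would increase $\Phi_Q$ by more than $z^{-3}\Phi_Q$. We use two rules.

\begin{itemize}
\item Rule $R_1$ applies to the singles and to the vertices of $Q\setminus T$ for each block $Q$, one vertex at a time. The vertex takes a color from its list that appears on none of its conflicts and that no block forbids to it.
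\item Rule $R_2$ applies to a block $Q$ as soon as $Q\setminus T$ is colored. It extends the coloring to all of $T_Q$ at once.
\end{itemize}

\begin{lemma}\label{lem:R1}
Rule $R_1$ can always be applied. Moreover, at any time, each $U\in\mathcal U_Q$ is hit by at most $38D$ vertices.
\end{lemma}

\begin{proof}
Let $y\notin T$ be the vertex to be colored. A block $Q$ can forbid a color to $y$ only if $y\in F(P_Q)$. By Lemma~\ref{lem:res}(d), this happens for at most $z^3$ blocks. Fix such a block. For each $U\in\mathcal U_Q$, at most $|P_Q|D\leq z^3$ colors would make $y$ hit $U$. The increases of $\Phi_Q$, summed over all colors for $y$, thus total at most $z^4\Phi_Q$. So $Q$ forbids at most $z^7$ colors, and at most $z^{10}$ colors are forbidden to $y$ in all.

If $y$ is a single, it has at most $63k/64$ colored conflicts, and $z^{10}<k/64$. If $y$ lies in a block $Q'$, then by Lemma~\ref{lem:dec}(a) it has at most $k-|T_{Q'}|+D<k-z^{10}$ colored conflicts. In both cases fewer than $k$ colors are excluded, so $y$ can be colored.

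The weight $\Phi_Q$ starts at $|\mathcal U_Q|$. It changes only when one of the at most $z^3$ vertices of $F(P_Q)\setminus T$ is colored. Therefore
\[
\Phi_Q\leq(1+z^{-3})^{z^3}z^{36D+2}\leq z^{37D},
\]
and $h_Q(U)\leq37D$ for all $U\in\mathcal U_Q$. By Lemma~\ref{lem:res}(c), at most $D$ vertices of $T$ hit $U$.
\end{proof}

\begin{lemma}\label{lem:R2}
Rule $R_2$ can always be applied.
\end{lemma}

\begin{proof}
Let $u$ be the center of $Q$, and let $J$ be the set of colors already used on $N[u]$. Then $|J|\leq k+1-|T_Q|$. For $v\in T_Q$, all of $F(v)$ is colored, and we set $L'(v)=L(v)\setminus(J\cup\varphi(F(v)))$. By Lemma~\ref{lem:dec}(a), it suffices to find distinct representatives of the sets $L'(v)$.

Assume there are none. By Hall's theorem, some nonempty $S\subseteq T_Q$ satisfies $|\bigcup_{v\in S}L'(v)|\leq|S|-1$. Let $U_0=J\cup\bigcup_{v\in S}L'(v)$, so that $|U_0|\leq k-|T_Q\setminus S|$. For $v\in S$ we have $L(v)\setminus U_0\subseteq\varphi(F(v))$, and hence
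\begin{equation}\label{eq:hall}
C+|T_Q\setminus S|\leq|L(v)\setminus U_0|\leq D .
\end{equation}
In particular $|T_Q\setminus S|<D$. Lemma~\ref{lem:res}(b) gives $|P_Q|>D$, so there is a vertex $t\in P_Q\cap S$. Let $U=U_0\cap\Lambda_Q$. Then $|L(t)\setminus U|\leq D$ and $|U|\leq|L(t)|$, so $|U\setminus L(t)|\leq D$. Thus $U\in\mathcal U_Q$.

Let $H$ be the set of vertices that hit $U$. By Lemma~\ref{lem:R1}, $|H|\leq38D$. For $v\in P_Q\cap S$, the set $L(v)\setminus U=L(v)\setminus U_0$ has between $C$ and $D$ colors by~\eqref{eq:hall}. Each of them appears on a vertex of $F(v)$, and that vertex hits $U$. So $|F(v)\cap H|\geq C$. Consequently, all vertices $v\in P_Q$ with $|F(v)\cap H|<C$ lie in $T_Q\setminus S$. There are fewer than $D$ of them, which contradicts Lemma~\ref{lem:res}(b).
\end{proof}

The two rules thus color $G^2$ from the lists $L$. This proves the upper bound on $\chi^2_\ell(G)$, and hence $M(C)\geq\frac{4C+2}{C+1}$. The reverse inequality is given by the graphs $G_{k,C}$, so Theorem~\ref{thm:main} follows.\qed

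\section{Correspondence and online coloring}\label{sect:weak}

Weak degeneracy~\cite{bl23} is defined as follows. Every vertex $v$ of a graph has a counter $f(v)$, initially equal to $d$, and the vertices are \emph{processed} one at a time. Processing $v$ lowers by one the counter of each unprocessed neighbor, with one possible exception: $v$ may \emph{save} one unprocessed neighbor $w$ with $f(w)<f(v)$, whose counter is then unchanged. The graph is \emph{weakly $d$-degenerate} if all vertices can be processed with no counter becoming negative. We need the following result.

\begin{theorem}[Haxell~\cite{h01}]\label{thm:haxell}
If the vertex set of a graph of maximum degree at most $d\geq1$ is partitioned into classes of size at least $2d$, then some stable set contains one vertex from each class.
\end{theorem}

We now prove Theorem~\ref{thm:weak}, keeping the notation of Subsections~\ref{sect:def} to~\ref{sect:glob}. The hypothesis gives $\epsilon s\geq5000D^4$, and so $s\geq1000D^4$ because $\epsilon<4$. Let $h=\lfloor s/(32D^3)\rfloor$, and note that $h\geq s/(64D^3)$.

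\subsection{Choice of the decomposition}

Whenever we remove a block $Q=X_{i-1}\setminus X_i$ with center $u$, we choose $8D^2$ \emph{potential tails} in $Q$. We also choose a \emph{guard} for $Q$. It consists of $u$, of $D$ neighbors of $u$ in $X_i$, and of the sets $F(t)$ for the potential tails $t$. These neighbors exist because $d_{X_i}(u)>k-2s$. The guard has at most $9D^3$ vertices.

For $l\geq i$, the block $Q$ is \emph{open} at $X_l$ if more than $s/2$ of its vertices $v$ have $|F(v)\cap X_l|\geq C$. There is an index $j(Q)$ with $i\leq j(Q)\leq N$ such that $Q$ is open at $X_l$ exactly when $i\leq l<j(Q)$.

Assume that $X_l\neq\emptyset$ has been defined, and that $p$ blocks are open at $X_l$. We apply Lemma~\ref{lem:key} with $W$ consisting of $X_l$ and the $p$ centers. This gives $ps/2\leq\frac4\epsilon(|X_l|+p)$, so $p\leq16|X_l|/(\epsilon s)$. Let $Z$ be the set of vertices of $X_l$ that
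\begin{itemize}
\item lie in the guard of an open block, or
\item are adjacent to the centers of two open blocks, or
\item lie in $F(v)$ for more than $h$ vertices $v$ of open blocks.
\end{itemize}
By Lemmas~\ref{lem:count}(a) and~\ref{lem:dec}(b),
\[
|Z|\leq(9D^3+2c+sD/h)\,p\leq65D^4p\leq|X_l|/4 .
\]
We obtain $X_{l+1}$ by applying Lemma~\ref{lem:peel} to $X_l$ and this set $Z$.

A vertex is \emph{exposed} to the block $Q=X_{i-1}\setminus X_i$ if it lies in $X_i\setminus X_{j(Q)}$, that is, if it is removed while $Q$ is open. The \emph{petals} of $v\in Q$ are the vertices of $F(v)$ that are exposed to $Q$.

\begin{lemma}\label{lem:guard}
This decomposition has the following properties.
\begin{enumerate}
\item[(a)] Every potential tail $t$ of a block $Q$ satisfies $F(t)\subseteq X_{j(Q)}$.
\item[(b)] Every vertex is a petal of at most $h$ vertices.
\item[(c)] For each vertex $y$, there is at most one block whose center $u$ satisfies $y\in N[u]$ and to which $y$ is exposed. There is none if $y$ is a block vertex.
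\end{enumerate}
\end{lemma}

\begin{proof}
Vertices of $Z$ are never removed at the current step. This gives (a), (b) and the first assertion of (c). Assume that $y\in N(u)$ is exposed to the block with center $u$, and that $y$ lies in a block $X_{l-1}\setminus X_l$ with center $u'$. Then $u'\neq u$ by Lemma~\ref{lem:dec}(b). The $D$ neighbors of $u$ chosen for the guard are still in $X_l$, so they lie in $F_{u'}(y)\cap X_{l-1}$. This contradicts the definition of a block.
\end{proof}

\begin{lemma}\label{lem:savers}
In each block $Q$ we can choose $D$ \emph{tails} among the potential tails, and $D^2$ other vertices called \emph{savers}, so that the following hold.
\begin{enumerate}
\item[(a)] Every saver $a\in Q$ has $|F(a)\cap X_{j(Q)}|\leq C-1$.
\item[(b)] No saver or tail is a petal of a saver, and no vertex is a petal of two savers.
\end{enumerate}
\end{lemma}

\begin{proof}
At least $s/2-8D^2\geq s/4\geq8D^3h$ vertices of $Q$ satisfy the inequality in (a) and are not potential tails. Among them choose $D^2$ disjoint classes, each of $8Dh$ \emph{potential savers}. Split the potential tails into $D$ groups of size $8D$, and replace each potential tail by $h$ copies. This gives $D$ more classes of size $8Dh$.

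We define a graph on the union of the classes of all blocks. Join each potential saver $a$ to the potential savers that are petals of $a$, to all copies of the potential tails that are petals of $a$, and to the other potential savers that share a petal with $a$. By Lemma~\ref{lem:guard}(b), this graph has maximum degree at most $Dh+h+Dh\leq3Dh$. Theorem~\ref{thm:haxell} gives the required choice.
\end{proof}

\subsection{Processing order}

All counters start at $k+C-1$. We process the vertices of $G^2$ in rounds $l=N,N-1,\ldots,1$. In round $l$, we first process the savers of the blocks $Q$ with $j(Q)=l$. We then process the remaining vertices of $X_{l-1}\setminus X_l$, with the tails last. Counters never increase, so it is enough to check that each vertex has a non-negative counter when its turn comes.

Let $y\in X_{l-1}\setminus X_l$. Call a conflict of $y$ \emph{extra} if it lies outside $X_{l-1}$ and is processed before $y$. An extra conflict is a saver $a$ of a block to which $y$ is exposed. By Lemma~\ref{lem:dec}(a), either $y$ is in the closed neighborhood of the center of that block, or $y$ is a petal of $a$. By Lemmas~\ref{lem:guard}(c) and~\ref{lem:savers}(b), a single has at most $D^2+1$ extra conflicts, a block vertex has at most one, and a saver or a tail has none. Since $D^2+1\leq k/64$, the counter of a single stays non-negative.

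Now fix a block $Q$ with center $u$, and let $n$ denote the current number of processed vertices in $N[u]$. As long as some vertex of $Q$ is unprocessed, $n\leq k$. We consider three cases.
\begin{enumerate}
\item \emph{A vertex $y\in Q$ that is neither a saver nor a tail.} At its turn, $n\leq k-D$, since $y$ and the tails are unprocessed. It has at most $|F(y)|+1\leq D$ processed conflicts outside $N[u]$. So $f(y)\geq C-1\geq0$.

\item \emph{A saver $a\in Q$.} At its turn, every processed vertex is a saver or lies in $X_{j(Q)}$. By Lemma~\ref{lem:savers}, at most $C-1$ vertices of $F(a)$ are processed. So $f(a)\geq k-n\geq0$.

\item \emph{A tail $t\in Q$.} By Lemma~\ref{lem:guard}(a), all of $F(t)$ is processed when round $j(Q)$ begins, and at that time $f(t)+n\geq k-D$. Every further conflict of $t$ processed before $t$ lies in $N[u]$, so $f(t)+n$ does not decrease afterwards. Assign $D$ savers of $Q$ to each tail. Suppose that $f(t)+n<k$ at the turn of a saver $a$ assigned to $t$. Then $f(t)<f(a)$ by the previous case, so we let $a$ save $t$, and $f(t)+n$ increases by one. After the $D$ savers of $t$ we have $f(t)+n\geq k$. Hence $f(t)\geq0$ at the turn of $t$.
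\end{enumerate}
This proves Theorem~\ref{thm:weak}.\qed

\section{List injective coloring}\label{sect:inj}

In an \emph{injective} coloring, only vertices with a common neighbor are required to receive distinct colors. Let $\chi^i_\ell(G)$ be the corresponding list chromatic number. The following extends the result of~\cite{blp14} for $C=1$.

\begin{theorem}\label{thm:inj}
Under the hypotheses of Theorem~\ref{thm:main}, $\chi^i_\ell(G)\leq\Delta(G)+C-1$.
\end{theorem}

\begin{proof}
Keep the decomposition and the sets $P$ and $T$ of Section~\ref{sect:main}. In Subsection~\ref{sect:rules}, use lists of size $k+C-1$, and let two vertices conflict only if they have a common neighbor. Lemma~\ref{lem:dec}(a) now holds with $N(u)$ in place of $N[u]$, since $u\in F_u(v)$ whenever $u$ and $v$ have a common neighbor.

Lemma~\ref{lem:R1} is unchanged, as fewer than $k$ colors are ever excluded. In Lemma~\ref{lem:R2}, let $J$ be the set of colors used on $N(u)$. The bounds on $|J|$ and $|U_0|$ drop by one, and so does the size of the lists. Thus~\eqref{eq:hall} still holds, and the rest of the proof is the same.
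\end{proof}

Let $G'_{k,C}$ be obtained from $G_{k,C}$ by subdividing the edge $ux$ with a vertex $v_0$. It has maximum degree $k$, and any two of the $k+C$ vertices $v_0,\ldots,v_{k-1},w_1,\ldots,w_C$ have a common neighbor. By the next lemma, Theorem~\ref{thm:inj} is therefore sharp in the same two respects as Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:example}
For $k\geq(C+1)^2$, both $G_{k,C}$ and $G'_{k,C}$ have maximum average degree at most $\frac{4C+2}{C+1}-\frac1k$.
\end{lemma}

\begin{proof}
We show that $e(S)\leq(\rho-\frac1{2k})|S|$ for every vertex set $S$. Let $S_0$ be the part of $S$ in the initial, possibly subdivided, star. For $i\geq1$, let $S_i$ be the part of $S$ among $v_i$ and the middle vertices of its $C$ paths. Let $j$ be the number of vertices of $S$ among $w_1,\ldots,w_C$. For $i\geq 1$ and $S_i\neq\emptyset$, the number of edges inside $S$ that meet $S_i$ is at most
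\[
|S_i|+\min\{j,|S_i|-1\}\leq\Bigl(2-\frac1{j+1}\Bigr)|S_i| .
\]
If $j<C$, then $e(S)\leq(2-\frac1C)|S|=(\rho-\frac1{C(C+1)})|S|$, which is enough. If $j=C$, then $|S_0|\geq C$, and $\rho\geq\frac32$ gives $e(S_0)\leq|S_0|-1\leq\rho|S_0|-\frac{C+2}2$. Hence $e(S)\leq\rho|S|-\frac{C+2}2$, and we conclude from $|S|\leq(C+1)k+2\leq(C+2)k$.
\end{proof}

\section{Conclusion}

We have shown that $M(C)=\frac{4C+2}{C+1}$ for every $C\geq1$. For fixed $C$ and small $\epsilon$, the maximum degree required at distance $\epsilon$ from this threshold is of order exactly $1/\epsilon$.

This also answers the last question of~\cite{blp14}. There, $m(C)$ denotes the largest $m$ such that $\mad(G)<m$ implies $\chi^2_\ell(G)\leq\Delta(G)+C$ with no assumption on $\Delta(G)$, and it is asked whether $m(C)=M(C)$ for some $C$. This never happens, since $m(C)\leq\mad(G_{k,C})<\frac{4C+2}{C+1}=M(C)$.

Theorem~\ref{thm:main} requires $\Delta(G)$ to exceed a polynomial in $C$, and Theorem~\ref{thm:weak} loses a factor of order $C^4$. We have not been able to avoid both losses at once, and we leave the following open.

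\begin{question}
Is there an absolute constant $A$ such that, for all $C\geq1$, every graph $G$ with $\mad(G)\leq\frac{4C+2}{C+1}-\frac A{\Delta(G)}$ satisfies $\chi^2_\ell(G)\leq\Delta(G)+C$?
\end{question}

\end{document}
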